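\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks, citecolor=cyan]{hyperref}
\usepackage[capitalize]{cleveref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\crefname{thm}{Theorem}{Theorems}
\crefname{conj}{Conjecture}{Conjectures}
\crefname{cor}{Corollary}{Corollaries}
\crefname{prop}{Proposition}{Propositions}

\newcommand{\sN}{\mathsf{N}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\tr}{\mathsf{T}}
\DeclareMathOperator{\cn}{cor}

\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Corners of loops with a prescribed projection]{The corner statistic over quarter plane loops with a prescribed projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

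\begin{document}

\begin{abstract}
A corner of a walk on the square lattice is a north step followed by a west step, or an east step followed by a south step. Albert and Bousquet-M\'elou conjectured that the polynomial counting quarter plane loops of a given length, with weight $a$ per corner, has nonnegative coefficients in $a+1$. They also proposed a stronger form, in which the vertical projection of the loop is prescribed. We disprove the stronger form, and show that it remains false when $a+1$ is replaced by $a+c$ for any $c>0$. By cutting the horizontal runs of a loop at their leftmost points, we express the generating function for an arbitrary projection in terms of weighted Motzkin paths. We find that the positivity fails (i) for a positive proportion of all projections, (ii) for all large lengths when the projection is suitably chosen, and (iii) at every positive power of $a+1$.
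\end{abstract}

\maketitle

\section{Introduction}

Sorting a permutation with a network of stacks is a problem that goes back to Knuth~\cite{Knu68B}. The case of stacks in parallel was studied by Even and Itai~\cite{EI71}, Tarjan~\cite{Tar72} and Pratt~\cite{Pra73}. In 2015 Albert and Bousquet-M\'elou~\cite{ABM15} characterized the generating function for the permutations sortable by two stacks in parallel, by means of a statistic on lattice walks. Elvey Price and Guttmann~\cite{EG17} later related this generating function to the one for permutations sortable by a deque.

A \emph{loop} is a walk with the unit steps $\sN$, $\sS$, $\sE$ and $\sW$ that starts and ends at the origin. It is a \emph{quarter plane loop} if both coordinates stay nonnegative. There are $C_mC_{m+1}$ quarter plane loops of length $2m$, where $C_m$ is the Catalan number, see Cori, Dulucq and Viennot~\cite{CDV86}. A \emph{corner} of a loop $\omega$ is a factor $\sN\sW$ or $\sE\sS$, and we write $\cn(\omega)$ for the number of corners. The series that governs the sorting problem is
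\[
Q(a,u)=\sum_{\omega}a^{\cn(\omega)}u^{|\omega|/2}
=1+2u+(8+2a)u^2+(44+24a+2a^2)u^3+\dotsb,
\]
where $\omega$ runs over the quarter plane loops.

For a real number $c$, a polynomial in $a$ is \emph{$(a+c)$-positive} if its expansion in powers of $a+c$ has nonnegative coefficients. A series is $(a+c)$-positive if all its coefficients are. The sorting problem involves $Q(a,u)$ at negative values of $a$, and the analysis of the growth rate in~\cite{ABM15} rests on several conjectures, the first of which is the following.

\begin{conj}[Albert and Bousquet-M\'elou]\label{conj:sum}
The series $Q(a,u)$ is $(a+1)$-positive.
\end{conj}

The \emph{vertical projection} of a loop is the word formed by its steps $\sN$ and $\sS$, and the \emph{horizontal projection} is defined similarly. A loop is a quarter plane loop if and only if both projections are Dyck words. The analogue of \cref{conj:sum} for the upper half plane is true, and it is proved in~\cite{ABM15} for one vertical projection at a time.

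\begin{thm}[Albert and Bousquet-M\'elou]\label{thm:half}
Let $v$ be a Dyck word on $\{\sN,\sS\}$. Consider the loops with vertical projection $v$, with no restriction on the abscissa. Their generating function by corners and east steps depends only on the length of $v$, and is $(a+1)$-positive.
\end{thm}

For a Dyck word $v$ of length $2j$ and an integer $i\ge0$, let
\[
Q_{v,i}(a)=\sum_{\omega}a^{\cn(\omega)},
\]
where $\omega$ runs over the quarter plane loops with vertical projection $v$ and with $i$ east steps. Albert and Bousquet-M\'elou showed that the value $Q_{v,i}(-1)=\binom{i+j}{i}C_i$ does not depend on the shape of $v$. On the evidence of short words $v$, they proposed the following counterpart of \cref{thm:half}, which would give \cref{conj:sum} by summation.

\begin{conj}[Albert and Bousquet-M\'elou]\label{conj:proj}
The polynomial $Q_{v,i}(a)$ is $(a+1)$-positive for every Dyck word $v$ and every $i\ge0$.
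\end{conj}

To our knowledge this question has remained open. We answer it in the negative, and determine all the shifts for which the statement is true.

\begin{thm}\label{thm:main}
\Cref{conj:proj} is false. For $v=\sN^{13}\sS^{13}$ we have
\begin{equation}\label{eq:example}
Q_{v,2}(a)=210-182(a+1)+13741(a+1)^2.
\end{equation}
Moreover, for a real number $c$, the polynomials $Q_{v,i}(a)$ are $(a+c)$-positive for all $v$ and $i$ if and only if $c\le0$.
\end{thm}

We also rule out the natural weakenings of \cref{conj:proj}. It fails for a positive proportion of all Dyck words, see \cref{cor:proportion}. For some words it fails for every large $i$, see \cref{thm:eventual}. Every positive power of $a+1$ can have a negative coefficient, see \cref{cor:alternate}, and the values $Q_{v,i}(a)$ can be negative for each $a$ with $-1<a<2\sqrt2-3$, see \cref{cor:values}. We do not settle \cref{conj:sum}. Our results show that a proof of it must use cancellation between different projections, unlike the proof for the half plane.

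Our main tool is \cref{thm:Motzkin}, a formula for the generating function of the polynomials $Q_{v,i}(a)$. Its proof combines two classical ideas. One is the factorization of a walk at its minimum, see Feller~\cite[Chapter XII]{Fel71B} and Gessel~\cite{Ges80}. The other is the replacement of a shift operator by a M\"obius transform of it, which is standard in the theory of Toeplitz operators, see Rosenblum and Rovnyak~\cite{RR85B}.

\Cref{sec:pre} sets up the notation and a transfer matrix. In \cref{sec:corner} we derive the Motzkin path formula and apply it to loops with few, and with many, horizontal steps. In \cref{sec:proof} we study the projections $\sN^j\sS^j$ and prove \cref{thm:main}.

\section{Preliminary}\label{sec:pre}

We identify the letter $\sN$ with $1$ and the letter $\sS$ with $-1$. For a word $v=v_1v_2\dotsm v_n$, the \emph{heights} of $v$ are
\[
y_t=v_1+v_2+\dots+v_t,\qquad 0\le t\le n.
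\]
Thus $v$ is a \emph{Dyck word} if all its heights are nonnegative and $y_n=0$. In this case we write $n=2j$ and
\[
Q_v(a,s)=\sum_{i\ge0}Q_{v,i}(a)s^i.
\]
We call $\Delta_j=\sN^j\sS^j$ a \emph{pyramid}. For a word $w$, denote by $\binom{v}{w}$ the number of occurrences of $w$ as a subword of $v$, the letters being not necessarily consecutive.

Let $C(s)=\sum_{k\ge 0}C_ks^k$, and put
\[
\sigma=\sqrt s,\qquad z=\sigma C(s),\qquad x=z^2=C(s)-1=s+2s^2+5s^3+\dotsb.
\]
Then
\begin{equation}\label{eq:x}
\sigma=\frac{z}{1+x}
\qquad\text{and}\qquad
1-x=\frac{2\sqrt{1-4s}}{1+\sqrt{1-4s}}.
\end{equation}

All matrices and vectors are indexed by the nonnegative integers. Let $R$ be the matrix with $R_{k,\,k+1}=1$ and all other entries zero. Let $L=R^\tr$, $e=(1,0,0,\dots)^\tr$ and $P=ee^\tr$. Then
\begin{equation}\label{eq:shift}
RL=I,\qquad LR=I-P,\qquad e^\tr L=0,\qquad Re=0.
\end{equation}
We work with power series in $\sigma$ whose coefficients are banded matrices or finitely supported vectors, so that products are well defined and associative. The entry $(k,l)$ of the matrix
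\[
G=(I-\sigma R-\sigma L)^{-1}
\]
counts the horizontal walks from $k$ to $l$ that stay nonnegative, with weight $\sigma$ per step. Define
\[
X_\sN=I+(a-1)\sigma L
\qquad\text{and}\qquad
X_\sS=I+(a-1)\sigma R.
\]

\begin{prop}\label{prop:transfer}
For any Dyck word $v$ of length $n$,
\begin{equation}\label{eq:transfer}
Q_v(a,s)=e^\tr GX_{v_1}GX_{v_2}G\dotsm X_{v_n}Ge.
\end{equation}
\end{prop}

\begin{proof}
Since $a=1+(a-1)$, the left side counts loops in which some of the corners are marked, with weight $a-1$ per mark and weight $\sigma$ per horizontal step. Two distinct corners have no step in common. Attach the horizontal step of each marked corner to its vertical step. A step $\sN$ then contributes $X_\sN$, a step $\sS$ contributes $X_\sS$, and each of the $n+1$ remaining horizontal runs contributes $G$.
\end{proof}

For a word $h'$ on $\{\sE,\sW\}$ and a word $w$ on $\{\sN,\sS\}$ of the same length, let $d(h',w)$ be the number of positions $t$ at which $(h'_t,w_t)$ is $(\sW,\sN)$ or $(\sE,\sS)$. Define
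\[
\theta_i(w)=\sum_{h}\ \sum_{|h'|=|w|}\binom{h}{h'}a^{d(h',w)},
\]
where $h$ runs over the Dyck words of length $2i$ on $\{\sE,\sW\}$.

\begin{cor}\label{cor:subword}
For any Dyck word $v$ and any $i\ge0$,
\[
Q_{v,i}(a)=\sum_{|w|\le 2i}\binom{v}{w}\theta_i(w).
\]
\end{cor}

\begin{proof}
By the definition of $G$,
\[
X_\sN G=I+\sigma(R+aL)G
\qquad\text{and}\qquad
X_\sS G=I+\sigma(aR+L)G.
\]
Expand the product in \cref{eq:transfer} accordingly. The factors in which the second summand is chosen form an occurrence of a subword $w$ of $v$, and the coefficient of $\sigma^{2i}$ in the corresponding term is $\theta_i(w)$.
\end{proof}

\section{Corners over loops with a prescribed projection}\label{sec:corner}

In this section we reduce the series $Q_v(a,s)$ to a finite sum, and read off some of its coefficients in the basis of powers of $a+1$.

\subsection{Connecting loops and weighted Motzkin paths}

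A \emph{Motzkin path} has up, level and down steps, starts and ends at height $0$, and stays nonnegative. For a word $w=w_1\dotsm w_k$ on $\{\sN,\sS\}$, let $M(w)$ be the total weight of the Motzkin paths of length $k$, where the $t$th step has weight
\[
\begin{cases}
1+2ax+x^2,&\text{if it is level},\\
z(1+ax),&\text{if it is up and $w_t=\sN$, or down and $w_t=\sS$},\\
z(a+x),&\text{otherwise}.
\end{cases}
\]
The empty word has $M=1$. Up and down steps are equally many, so $M(w)$ is a polynomial in $a$ and $x$.

\begin{thm}\label{thm:Motzkin}
For any Dyck word $v=\sN w\sS$ of length $n$,
\[
Q_v(a,s)=\frac{(1+x)(1+ax)^2}{(1-x)^{2n-1}}\,M(w).
\]
\end{thm}

\begin{proof}
By \cref{eq:x,eq:shift},
\begin{equation}\label{eq:factor}
(I-zR)(I-zL)=(R-zI)(L-zI)=(1+x)(I-\sigma R-\sigma L).
\end{equation}
Hence $G=(1+x)(I-zL)^{-1}(I-zR)^{-1}$, which expresses the cutting of a horizontal run at its first leftmost point. We substitute this into \cref{eq:transfer}, and group the factors lying between two consecutive cuts. Since $e^\tr L=0$ and $Re=0$, we obtain
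\begin{equation}\label{eq:T}
Q_v(a,s)=(1+x)\,e^\tr T_{v_1}T_{v_2}\dotsm T_{v_n}e,
\end{equation}
where
\[
T_\sN=(1+x)(I-zR)^{-1}X_\sN(I-zL)^{-1}
\qquad\text{and}\qquad
T_\sS=T_\sN^\tr.
\]

Next, we change the shift. Let
\[
U=(I-zR)^{-1}(R-zI),\qquad V=U^\tr,\qquad
g^\tr=e^\tr(I-zR)^{-1}=(1,z,z^2,\dots).
\]
From \cref{eq:factor} and the relation $g^\tr L=zg^\tr$, we find
\begin{equation}\label{eq:UV}
UV=I,\qquad g^\tr V=0,\qquad Ug=0,\qquad g^\tr g=\frac1{1-x}.
\end{equation}
The definition of $V$ gives
\[
(I-zL)^{-1}=\frac{I+zV}{1-x}
\qquad\text{and}\qquad
L(I-zL)^{-1}=\frac{V+zI}{1-x}.
\]
As $(1+x)X_\sN=(1+x)I+(a-1)zL$, it follows that
\[
T_\sN=(I-zR)^{-1}\,\frac{(1+ax)I+z(a+x)V}{1-x}.
\]
Using \cref{eq:UV} and $(I-zR)^{-1}=(I+zU)/(1-x)$, we deduce that
\begin{align*}
e^\tr T_\sN&=\frac{1+ax}{1-x}\,g^\tr,\\
(1-x)^2T_\sN&=(1+2ax+x^2)I+z(1+ax)U+z(a+x)V.
\end{align*}
The formulas for $T_\sS e$ and $T_\sS$ are the transposes of these.

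Finally, let $Y$ be a product of copies of $I$, $U$ and $V$, read as level, up and down steps. The relation $UV=I$ reduces $Y$ to the form $V^kU^l$, and $k=l=0$ if and only if $Y$ is a Motzkin path. By \cref{eq:UV}, the value $g^\tr Yg$ is $1/(1-x)$ in this case, and is zero otherwise. Therefore \cref{eq:T} becomes
\[
Q_v(a,s)=(1+x)\cdot\frac{(1+ax)^2}{(1-x)^2}\cdot
\frac{M(w)}{(1-x)^{2(n-2)}}\cdot\frac1{1-x},
\]
as claimed.
\end{proof}

For instance, $M(\sN\sS)=(1+2ax+x^2)^2+x(1+ax)^2$, and so
\[
Q_{\sN\sN\sS\sS}(a,s)=1+(9+6a)s+(63+64a+13a^2)s^2+\dotsb.
\]
In the half plane, the order of the letters of $v$ plays no role. In the quarter plane, its effect is described by the next corollary.

\begin{cor}\label{cor:exchange}
For any words $w$ and $w'$,
\[
M(w\sN\sS w')-M(w\sS\sN w')=(1-a^2)\,x(1-x^2)\,M(w)M(w').
\]
\end{cor}

\begin{proof}
Interchange the two displayed letters together with the two steps that they carry. This preserves the weight, and it produces a Motzkin path unless the two steps are an up step from height $0$ followed by a down step. The exceptional paths have total weight $x(1+ax)^2M(w)M(w')$ for the first word, and $x(a+x)^2M(w)M(w')$ for the second. It remains to note that $(1+ax)^2-(a+x)^2=(1-a^2)(1-x^2)$.
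\end{proof}

\subsection{Loops with four horizontal steps}

The coefficient of $a+1$ in $Q_{v,2}(a)$ is
\[
\lambda(v)=Q_{v,2}'(-1).
\]
We compute it for pyramids first.

\begin{prop}\label{prop:pyramid2}
For $j\ge1$,
\begin{align*}
Q_{\Delta_j,2}(a)
={}&2+8j(1+a)+4\binom j2(1+4a+a^2)+j^2(7+4a+a^2)\\
&+8\binom j3(a+a^2)+2j\binom j2(3+4a+a^2)\\
&+4\binom j4a^2+4j\binom j3a+\binom j2^2(1+a^2).
\end{align*}
Consequently,
\begin{equation}\label{eq:lambda:pyramid}
\lambda(\Delta_j)=\frac{j(j+1)(20+11j-j^2)}{6},
\end{equation}
which is negative if and only if $j\ge13$.
\end{prop}

\begin{proof}
The horizontal projection is $\sE\sE\sW\sW$ or $\sE\sW\sE\sW$. Together, these two words contain each letter four times. Their subwords of length two are $\sE\sE$, $\sE\sW$, $\sW\sE$, $\sW\sW$, with multiplicities $2,7,1,2$. Their subwords of length three are $\sE\sE\sW$, $\sE\sW\sW$, $\sE\sW\sE$, $\sW\sE\sW$, with multiplicities $3,3,1,1$. Hence $\theta_2$ equals $2$ on the empty word, and takes the following values.
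\[
\begin{array}{c|c||c|c}
w&\theta_2(w)&w&\theta_2(w)\\ \hline
\sN,\ \sS&4+4a&\sN^2\sS,\ \sN\sS^2&3+4a+a^2\\
\sN^2,\ \sS^2&2+8a+2a^2&\sN^4,\ \sS^4&2a^2\\
\sN\sS&7+4a+a^2&\sN^3\sS,\ \sN\sS^3&2a\\
\sN^3,\ \sS^3&4a+4a^2&\sN^2\sS^2&1+a^2
\end{array}
\]
The subwords of $\Delta_j$ are the words $\sN^k\sS^l$, with multiplicities $\binom jk\binom jl$. So the first formula follows from \cref{cor:subword}. Differentiating it at $a=-1$ gives
\[
\lambda(\Delta_j)=8j+8\binom j2+2j^2-8\binom j3+4j\binom j2
-8\binom j4+4j\binom j3-2\binom j2^2,
\]
which simplifies to \cref{eq:lambda:pyramid}.
\end{proof}

\Cref{cor:exchange} carries this value to all other projections.

\begin{thm}\label{thm:lambda}
Let $v$ be a Dyck word of length $2j\ge2$, and let $\eta_k$ be the height from which its $k$th step $\sN$ starts. Then
\[
\lambda(v)=j^2+9j+\sum_{k=1}^{j}
\left((2j+12)\eta_k-\frac{\eta_k(\eta_k-1)(2\eta_k-1)}{3}\right).
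\]
\end{thm}

\begin{proof}
For $v=\Delta_j$ we have $\eta_k=k-1$, and the right side is
\[
j^2+9j+(j+6)j(j-1)-\frac{j(j-1)^2(j-2)}{6},
\]
in agreement with \cref{eq:lambda:pyramid}. Any Dyck word is turned into $\Delta_j$ by successive replacements of a factor $\sS\sN$ with $\sN\sS$. So it suffices to compare the Dyck words
\[
v=\sN w\,\sS\sN\,w'\sS
\qquad\text{and}\qquad
\tilde v=\sN w\,\sN\sS\,w'\sS.
\]
In passing from $v$ to $\tilde v$, exactly one of the numbers $\eta_k$ changes, say from $\eta$ to $\eta+1$. The right side of the desired formula increases by $2j+12-2\eta^2$.

At $a=-1$, a level step has weight $(1-x)^2$, an up step at position $t$ has weight $w_tz(1-x)$, and a down step has weight $-w_tz(1-x)$. The letters of $w$ sum to $\eta$, whence
\begin{align*}
M(w)\big|_{a=-1}
&=(1-x)^{2|w|}\Bigl(1-x\sum_{t<t'}w_tw_{t'}+O(x^2)\Bigr)\\
&=(1-x)^{2|w|}\Bigl(1-\frac{\eta^2-|w|}{2}\,x+O(x^2)\Bigr).
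\end{align*}
The same formula holds for $w'$, whose letters sum to $-\eta$. Since $|w|+|w'|=2j-4$, \cref{thm:Motzkin,cor:exchange} give
\begin{align*}
\frac{\partial}{\partial a}\bigl(Q_{\tilde v}-Q_v\bigr)\Big|_{a=-1}
&=\frac{2x(1+x)^2}{(1-x)^4}\bigl(1+(j-2-\eta^2)x+O(x^2)\bigr)\\
&=2s+(2j+12-2\eta^2)s^2+O(s^3).
\end{align*}
Thus $\lambda(\tilde v)-\lambda(v)=2j+12-2\eta^2$, as required.
\end{proof}

\begin{remark}
Four horizontal steps are needed for a counterexample. Indeed, $Q_{v,0}(a)=1$, and \cref{cor:subword} gives
\[
Q_{v,1}(a)=(j+1)+(j^2+j-2\iota)(a+1)+\iota(a+1)^2,
\]
where $\iota=\binom{v}{\sS\sN}\le\binom j2$.
\end{remark}

We will use the following known fact. For a uniformly random Dyck word of length $2j$, the normalized area $(2j)^{-3/2}\sum_ty_t$ converges in distribution to the area $\mathcal B$ of the Brownian excursion, and $\mathcal B$ is unbounded. See Tak\'acs~\cite{Tak91} and Janson~\cite{Jan07}.

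\begin{cor}\label{cor:proportion}
There is a constant $\delta>0$ such that, for all large $j$, at least $\delta C_j$ Dyck words $v$ of length $2j$ have the property that $Q_{v,2}(a)$ is not $(a+1)$-positive.
\end{cor}

\begin{proof}
Let $\bar\eta$ be the mean of $\eta_1,\dots,\eta_j$, and suppose that $\bar\eta\ge2\sqrt j$. For any integer $\eta\ge0$ we have $\eta(\eta-1)(2\eta-1)\ge2\max(\eta-1,0)^3$, and the right side is convex in $\eta$. By \cref{thm:lambda} and Jensen's inequality,
\[
\frac{\lambda(v)}{j}\le j+9+(2j+12)\bar\eta-\frac23(\bar\eta-1)^3
\le\Bigl(2-\frac83+o(1)\Bigr)j\bar\eta,
\]
uniformly as $j\to\infty$. So $\lambda(v)<0$ for large $j$. Since $\sum_ty_t=2j\bar\eta+j$, the proportion of words with $\bar\eta\ge2\sqrt j$ has lower limit at least $\Pr(\mathcal B>3/2)>0$.
\end{proof}

\subsection{Loops with many horizontal steps}

We now fix a nonempty Dyck word $v$ of length $n$, and let $i$ grow. Put $A=2I+R+L$ and $D=R-L$, and define numbers $\rho_r(v)$ by
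\[
\sum_{r=0}^{n}\rho_r(v)\beta^r
=(1+\beta)^2\,e^\tr(\beta A+v_2D)(\beta A+v_3D)\dotsm(\beta A+v_{n-1}D)\,e.
\]

\begin{thm}\label{thm:asymptotic}
If $\rho_r(v)\ne0$, then as $i\to\infty$, the coefficient of $(a+1)^r$ in $Q_{v,i}(a)$ is asymptotic to
\[
\frac{2^{2-n-r}\rho_r(v)}{\Gamma\bigl((n+r-1)/2\bigr)}\,4^i\,i^{(n+r-3)/2}.
\]
\end{thm}

\begin{proof}
Substitute $a+1=(1-x)\beta$ in \cref{thm:Motzkin}. We have
\begin{align*}
1+ax&=(1-x)(1+\beta x),\\
a+x&=(1-x)(\beta-1),\\
1+2ax+x^2&=(1-x)(1-x+2\beta x).
\end{align*}
Hence $Q_v(a,s)=(1+x)(1-x)^{1-n}F(\beta,x)$ for a polynomial $F$. At $x=1$, after removal of the factor $1-x$, the level, up and down steps carried by a letter $v_t$ have weights $2\beta$, $\beta+v_t$ and $\beta-v_t$. Therefore $F(\beta,1)=\sum_r\rho_r(v)\beta^r$.

The coefficient of $(a+1)^r$ in $Q_v(a,s)$ is $(1+x)(1-x)^{1-n-r}[\beta^r]F(\beta,x)$. By \cref{eq:x}, it is analytic in $\mathbb C\setminus[1/4,\infty)$, and it is asymptotic to
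\[
2^{2-n-r}\rho_r(v)(1-4s)^{-(n+r-1)/2}
\]
as $s\to1/4$. The transfer theorem of singularity analysis \cite[Chapter VI]{FS09B} yields the result.
\end{proof}

For $1\le t<t'\le n-1$, write
\[
\pi_t=C_{t-1}C_{n-t-1}
\qquad\text{and}\qquad
\pi_{t,t'}=C_{t-1}C_{t'-t-1}C_{n-t'-1},
\]
where the first formula is also used for $t=n-1$.

\begin{prop}\label{prop:rho}
We have
\[
\rho_{n-2}(v)=3C_{n-2}+4\sum_{1\le t<t'\le n-1}y_ty_{t'}\pi_{t,t'}
-2\sum_{t=1}^{n-1}y_t^2\pi_t.
\]
\end{prop}

\begin{proof}
Let $f=(1,-1,1,-1,\dots)^\tr$. Then
\[
f^\tr A=f^\tr D=e^\tr
\qquad\text{and}\qquad
Af=-Df=e.
\]
For a banded matrix $Y$ such that $f^\tr Y$ has finite support, put $\langle Y\rangle=(f^\tr Y)f$. Since $v_1=1$ and $v_n=-1$,
\[
\sum_r\rho_r(v)\beta^r=\bigl\langle(\beta A+v_1D)\dotsm(\beta A+v_nD)\bigr\rangle.
\]
It follows that $\rho_{n-2}(v)=\sum_{1\le t<t'\le n}v_tv_{t'}K(t,t')$, where
\[
K(t,t')=\bigl\langle A^{t-1}DA^{t'-t-1}DA^{n-t'}\bigr\rangle.
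\]

The number $e^\tr A^ke$ counts Motzkin paths with two colors of level steps, and so equals $C_{k+1}$. Thus $f^\tr A^ke=e^\tr A^kf=C_k$ for $k\ge0$, and $\langle A^k\rangle=C_{k-1}$ for $k\ge1$. Moreover, \cref{eq:shift} implies that
\begin{equation}\label{eq:AD}
DA-AD=2P,\qquad D^2=A^2-4A+2P,\qquad e^\tr D=e^\tr(A-2I).
\end{equation}
Let
\[
\kappa=C_{n-1}-4C_{n-2}=-\frac{6C_{n-2}}{n},
\]
and extend $K$ to a symmetric function with $K(t,t)=\kappa$. Summation by parts in both variables gives
\begin{equation}\label{eq:parts}
2\rho_{n-2}(v)+n\kappa=\sum_{t,t'=1}^{n}v_tv_{t'}K(t,t')
=\sum_{t,t'=1}^{n-1}y_ty_{t'}H(t,t'),
\end{equation}
where
\[
H(t,t')=K(t,t')-K(t+1,\,t')-K(t,\,t'+1)+K(t+1,\,t'+1).
\]
We evaluate $H$ with the aid of \cref{eq:AD}.
\begin{itemize}
\item We have $K(t,\,t+1)=\kappa+2\pi_t$. Hence $H(t,t)=-4\pi_t$.
\item We have
\[
K(t,\,t+2)-K(t+1,\,t+2)=2C_{t-1}\,e^\tr DA^{n-t-2}f=2\pi_t-4\pi_{t,\,t+1}.
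\]
Hence $H(t,\,t+1)=4\pi_{t,\,t+1}$.
\item For $t'\ge t+2$, we have
\[
H(t,t')=\bigl\langle A^{t-1}(2P)A^{t'-t-2}(2P)A^{n-t'-1}\bigr\rangle=4\pi_{t,t'}.
\]
\end{itemize}
Inserting these values in \cref{eq:parts} completes the proof.
\end{proof}

The quadratic form in \cref{prop:rho} is negative on a high peak that is far from both ends of the word. This leads to the following counterexamples.

\begin{thm}\label{thm:eventual}
Let $m$ be sufficiently large, let $n=18m$, and let
\[
v=(\sN\sS)^{4m}\,\sN^m\sS^m\,(\sN\sS)^{4m}.
\]
Then the coefficient of $(a+1)^{n-2}$ in $Q_{v,i}(a)$ is negative for all large $i$.
\end{thm}

\begin{proof}
By \cref{thm:asymptotic}, it suffices to show that $\rho_{n-2}(v)<0$. Let $J=\{t\colon 8m<t<10m\}$. Then $y_t=m-|t-9m|$ for $t\in J$, and $y_t\le1$ otherwise. The Catalan recurrence gives
\[
\sum_{t'>t}\pi_{t,t'}\le\pi_t,\qquad
\sum_{t'<t}\pi_{t',t}\le\pi_t,\qquad
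\sum_t\pi_t=C_{n-1}.
\]
So the pairs that are not contained in $J$ contribute at most
\begin{equation}\label{eq:outside}
4C_{n-1}+8\sum_{t\in J}y_t\pi_t
\end{equation}
to the middle term in \cref{prop:rho}.

Now let $t<t'$ be in $J$, and let $d=t'-t<2m$. With $\gamma_k=C_k/4^k$, we have
\[
4\pi_{t,t'}
=\gamma_{d-1}\,\pi_t\,\frac{\gamma_{n-t'-1}}{\gamma_{n-t-1}}
=\gamma_{d-1}\,\pi_{t'}\,\frac{\gamma_{t-1}}{\gamma_{t'-1}}.
\]
All indices in the two fractions are at least $8m$, and $\gamma_k/\gamma_{k+1}=1+3/(2k+1)$. Hence each fraction is at most $\exp\bigl(3d/(16m)\bigr)\le1+d/(4m)$. It follows that
\[
4y_ty_{t'}\pi_{t,t'}
\le\frac{\gamma_{d-1}}{2}\Bigl(1+\frac{d}{4m}\Bigr)\bigl(y_t^2\pi_t+y_{t'}^2\pi_{t'}\bigr).
\]
Let $\mu_k=\binom{2k}{k}/4^k$. By induction on $k$,
\[
\sum_{d=1}^{k}\gamma_{d-1}=2-2\mu_k
\qquad\text{and}\qquad
\sum_{d=1}^{k}d\,\gamma_{d-1}=2k\mu_k.
\]
Each element of $J$ lies in at most two pairs with a given difference $d$. Taking $k=2m$, we obtain
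\begin{equation}\label{eq:inside}
4\sum_{t<t',\ t,t'\in J}y_ty_{t'}\pi_{t,t'}\le(2-\mu_{2m})\sum_{t\in J}y_t^2\pi_t.
\end{equation}

From \cref{prop:rho} and the bounds \eqref{eq:outside} and \eqref{eq:inside},
\[
\rho_{n-2}(v)\le3C_{n-2}+4C_{n-1}+8\sum_{t\in J}y_t\pi_t-\mu_{2m}\sum_{t\in J}y_t^2\pi_t.
\]
By Stirling's formula, $C_{n-2}$ and $C_{n-1}$ have order $4^nm^{-3/2}$, the number $\mu_{2m}$ has order $m^{-1/2}$, and $\pi_t$ has order $4^nm^{-3}$ uniformly for $t\in J$. Also $\sum_{t\in J}y_t=m^2$ and $\sum_{t\in J}y_t^2=(2m^3+m)/3$. Thus the positive terms are $O(4^nm^{-1})$, while the negative term has order $4^nm^{-1/2}$. Hence $\rho_{n-2}(v)<0$ for large $m$.
\end{proof}

\section{A proof for \texorpdfstring{\cref{thm:main}}{Theorem 1.4}}\label{sec:proof}

For $i\ge1$, define
\[
\Psi_i(a)=\sum_{l=0}^{i}(i+1-l)^2\binom{2i+2}{l}a^l.
\]
These polynomials describe the loops over a tall pyramid.

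\begin{prop}\label{prop:tall}
For fixed $i\ge1$, we have, coefficient by coefficient,
\[
\lim_{j\to\infty}\frac{Q_{\Delta_j,i}(a)}{j^{2i}}=\frac{\Psi_i(a)}{(i+1)!^2}.
\]
\end{prop}

\begin{proof}
By \cref{cor:subword},
\[
Q_{\Delta_j,i}(a)=\sum_{p+q\le2i}\binom jp\binom jq\,\theta_i(\sN^p\sS^q).
\]
Only the terms with $p+q=2i$ contribute to the limit. For them, $\theta_i(\sN^p\sS^q)=e^\tr B^p(B^\tr)^qe$, where $B=R+aL$. So the limit is the coefficient of $\sigma^{2i}$ in
\[
e^\tr\exp(\sigma B)\exp(\sigma B^\tr)\,e=\sum_{k\ge1}F_k^2,
\]
where $F_k$ is the entry of index $k-1$ of $e^\tr\exp(\sigma B)$. By the ballot theorem, the number of nonnegative walks from $0$ to $k-1$ with $m$ west steps is $k\,(k-1+2m)!/\bigl(m!\,(m+k)!\bigr)$. Therefore
\[
F_k=k\sum_{m\ge0}\frac{a^m\sigma^{k-1+2m}}{m!\,(m+k)!}.
\]
Vandermonde's identity gives
\[
\sum_{m+m'=l}\frac{1}{m!\,(m+k)!\,m'!\,(m'+k)!}
=\frac{1}{(k+l)!^2}\binom{2k+2l}{l},
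\]
and so
\[
F_k^2=k^2\sum_{l\ge0}\binom{2k+2l}{l}\frac{a^l\sigma^{2(k+l-1)}}{(k+l)!^2}.
\]
Collecting the terms with $k+l=i+1$ yields the result.
\end{proof}

The polynomials $Q_{\Delta_j,i}(a)$ have degree at most $2i$. Hence the convergence in \cref{prop:tall} also holds for their values, and for their coefficients in powers of $a+c$.

\begin{proof}[Proof of \cref{thm:main}]
Taking $j=13$ in \cref{prop:pyramid2}, we obtain
\[
Q_{\Delta_{13},2}(a)=13769+27300a+13741a^2,
\]
which is \cref{eq:example}.

If $c\le0$, then $a=(a+c)+|c|$, and every polynomial with nonnegative coefficients is $(a+c)$-positive. Suppose that $c>0$. The coefficient of $(a+c)^{i-1}$ in $\Psi_i(a)$ is
\[
4\binom{2i+2}{i-1}-ic\binom{2i+2}{i}
=i\binom{2i+2}{i}\Bigl(\frac{4}{i+3}-c\Bigr).
\]
Choose $i\ge1$ with $i+3>4/c$. Then this coefficient is negative. By \cref{prop:tall}, the polynomial $Q_{\Delta_j,i}(a)$ is not $(a+c)$-positive when $j$ is large.
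\end{proof}

For $c=1$, all the signs can be determined.

\begin{cor}\label{cor:alternate}
Let $i\ge1$ and let $j$ be sufficiently large. For $1\le r\le i$, the coefficient of $(a+1)^r$ in $Q_{\Delta_j,i}(a)$ has sign $(-1)^{i-r}$.
\end{cor}

\begin{proof}
Since $\sum_{k\ge0}k^2\xi^k=\xi(1+\xi)/(1-\xi)^3$, the coefficient of $(a+1)^r$ in $\Psi_i(a)$ is
\begin{align*}
&\binom{2i+2}{r}\sum_{m=0}^{i-r}(-1)^m\binom{2i+2-r}{m}(i+1-r-m)^2\\
={}&\binom{2i+2}{r}\,[\xi^{i-r}]\,(1+\xi)(1-\xi)^{2i-r-1}\\
={}&(-1)^{i-r}\binom{2i+2}{r}\frac{r}{2i-r}\binom{2i-r}{i}.
\end{align*}
The assertion now follows from \cref{prop:tall}.
\end{proof}

Even the values of the polynomials $Q_{v,i}(a)$ can be negative for $a>-1$.

\begin{cor}\label{cor:values}
For any real number $a$ with $-1<a<2\sqrt2-3$, there exist $i$ and $j$ such that $Q_{\Delta_j,i}(a)<0$.
\end{cor}

\begin{proof}
Put $p=i+1$. Extending the sum that defines $\Psi_i(a)$ to all $l\le2p$, and subtracting the added terms, we obtain
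\[
\Psi_i(a)=(1+a)^{2p-2}\bigl(p^2(1-a)^2+2pa\bigr)
-a^p\sum_{k=1}^{p}k^2\binom{2p}{p+k}a^k.
\]
The hypothesis implies that $(1+a)^2<4|a|$, so the first term is $o\bigl(\binom{2p}{p}|a|^p\bigr)$. Since $|a|<1$, dominated convergence gives
\[
\lim_{p\to\infty}\frac{\Psi_i(a)}{\binom{2p}{p}a^p}
=-\sum_{k\ge1}k^2a^k=-\frac{a(1+a)}{(1-a)^3}>0.
\]
Thus $\Psi_i(a)<0$ for all large odd $p$, and \cref{prop:tall} completes the proof.
\end{proof}

We do not know whether $Q_{v,i}(a)\ge0$ for all $v$ and $i$ when $2\sqrt2-3\le a<0$.

\end{document}
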